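\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A bound on the dielectric and localization exponents for the
metal-insulator transition in magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the exponents $\nu$ of the localization length and $\zeta$ of the
static dielectric susceptibility satisfy $\nu+\zeta\ge2$ at a doping-induced
metal-insulator transition in any uniform magnetic field. This sum is the
exponent $\alpha$ measured in hopping experiments. The proof covers independent
carriers on a three-dimensional doped lattice whose disorder has an arbitrarily
small Lorentzian part. It assumes no relation between $\nu$ and $\zeta$.
\end{abstract}

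\section{Introduction}

On the insulating side of the metal-insulator transition (MIT) of a doped
semiconductor, the localization length $\xi$ and the dielectric susceptibility
$\chi$ grow as
\begin{equation}
\xi\propto(N_c-N)^{-\nu},\qquad \chi\propto(N_c-N)^{-\zeta},
\end{equation}
where $N$ is the doping and $N_c$ its critical value. Hopping experiments probe
their product through the Efros--Shklovskii temperature
$T_0\propto(\xi\chi)^{-1}$ \cite{SE}, which vanishes with the exponent
\begin{equation}
\alpha=\nu+\zeta .
\end{equation}
For $^{70}$Ge:Ga in magnetic fields, Watanabe \emph{et al.}\ \cite{Wat02} found
$\alpha\approx2.9$, whether $N$ or the field $B$ was varied. By assuming
$\zeta=2\nu$ they obtained $\nu\approx1$. Together with their conductivity
exponent $1.1\pm0.1$, this supported Wegner's relation $\mu=\nu$ \cite{Weg76}.
A fuller scaling analysis followed in Ref.~\cite{Ito04}.

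The rigorous benchmark for such exponents is the bound $\nu\ge2/3$ of Chayes,
Chayes, Fisher and Spencer \cite{CCFS}, which concerns a finite-size scaling
length and says nothing about $\chi$. The relation $\zeta=2\nu$ rests on scaling
arguments \cite{Kaw84} and numerical work \cite{FIC}. It does not follow from
localization alone, because $\chi$ measures the typical spread of the states and
$\xi$ their tails (see Ref.~\cite{Sus} for the alternatives). We know of no
earlier rigorous lower bound on $\zeta$ or $\alpha$ at this transition.

In this work we prove $\alpha\ge2$ for independent carriers in any magnetic
field. We also obtain $\mu\le\nu$ under finite-temperature scaling. These are
inequalities for a model without the Coulomb interaction, and they are not a new
determination of the exponents of Ge:Ga.

\section{Model}

Let $H=K+V$ act on $\ell^2(\mathbb Z^3)$. For nearest neighbors, $K(x,y)$ is the
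Peierls phase of a uniform field of any strength and direction; otherwise it is
zero. The site energies, measured from the Fermi level $E$, are
\begin{equation}
V_x=U_x+\gamma Y_x-E .
\end{equation}
The $U_x$ have the law $\rho_N=(1-N)\rho_0+N\rho_1$, where the host and dopant
laws $\rho_0,\rho_1$ have bounded support. The $Y_x$ are standard Lorentzian
variables, $\gamma>0$ is fixed, and all variables are independent. We write
$\theta=(N,E)$, with $E$ in a fixed bounded interval. The density $w$ of $V_x$
then satisfies
\begin{equation}
c\le(1+v^2)\,w(v)\le C. \label{eq:w}
\end{equation}
Constants may depend on $\rho_0,\rho_1,\gamma$, this interval, and the
parameters $\varepsilon,p$ below. They never depend on $B$.

Let $|x|$ be the maximum norm, $\Lambda_r=\{|x|\le r\}$ and
$\partial\Lambda_r=\{|x|=r\}$, and let $\one_A$ project onto the sites in $A$.
For $\eta>0$ put $G_\eta=(H-i\eta)^{-1}$, and let $G_{\Omega,\eta}$ be the
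resolvent of the restriction $H_\Omega$ to $\Omega$. The operator
$P_\eta=-i\eta G_\eta$ is a contraction, and $S=1-2P_\eta$ is unitary. By gauge
covariance, averages of $|G_\eta(x,y)|$ and its powers depend only on $x-y$.

The \emph{localization length} is the smallest $\xi\ge2$ such that
\begin{equation}
\E|G_\eta(x,0)|^{1/4}\le\xi\,e^{-|x|/\xi}\quad\text{for all $x$ and all }\eta>0 .
\label{eq:xi}
\end{equation}
We call $\theta$ \emph{insulating} if such a $\xi$ exists, and set $\xi=\infty$
otherwise. Up to a logarithm, $\xi$ is the usual decay length whenever the
prefactor of the decay grows at most as a power of that length.

Let $X_j$ be the position operators and $J_j=i[K,X_j]$. The velocity correlation
measure $M$ is the finite, positive, symmetric measure with
\[
\int f(a)g(b)\,dM=\sum_{j=1}^3\E\langle\delta_0,J_jf(H)J_jg(H)\delta_0\rangle .
\]
The Kubo formulas for the static susceptibility and for the conductivity at
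broadening $\eta$, summed over directions and without unit factors, are
\begin{equation}
\chi=2\int_{a<0<b}\frac{dM}{(b-a)^3},\qquad
\sigma(\eta)=\int\frac{\eta^2\,dM}{(a^2+\eta^2)(b^2+\eta^2)} .
\end{equation}
Since $[X_j,G_\eta]=-iG_\eta J_jG_\eta$, we have
$\sigma(\eta)=\sum_x(x\cdot x)\,\E|P_\eta(x,0)|^2$. Hence
\begin{equation}
\tau(r,\eta):=\sum_{|x|>r}\E|P_\eta(x,0)|^2\le\sigma(\eta)/r^2 .
\label{eq:tau}
\end{equation}

We use four known estimates. The first three can be found in Ref.~\cite{AW}.

(i) \emph{Combes--Thomas.} For every $V$,
$\|\one_AG_{\Omega,\eta}\one_{A'}\|\le2\eta^{-1}
e^{-c\min(\eta,1)\,\mathrm{dist}(A,A')}$.

(ii) \emph{Wegner.} The density of states is bounded, and
$\Pr(\|H_\Omega^{-1}\|>\lambda)\le C|\Omega|/\lambda$. Note that
$\|G_{\Omega,\eta}\|\le\|H_\Omega^{-1}\|$.

(iii) \emph{Aizenman--Molchanov.} $\E|G_{\Omega,\eta}(x,y)|^s\le C$ for
$s=1/4$ and $s=1/2$.

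(iv) \emph{Aizenman--Schenker--Friedrich--Hundertmark} (Lemmas 2.2 and 2.3 of
Ref.~\cite{ASFH}, and its Sec.~3 for magnetic fields). If
$\Gamma(x)=\E|G_\eta(x,0)|^{1/4}$ and $|x|>R+1$, then
\begin{equation}
\Gamma(x)\le CR^6\max_{y\in\partial\Lambda_R}\E|G_{\Lambda_R,\eta}(y,0)|^{1/4}
\max_{|v|\le R+2}\Gamma(x-v). \label{eq:asfh}
\end{equation}
This requires $\E|fg|^{1/4}\le C\,\E|f|^{1/4}\,\E|g|^{1/4}$ for
$f=1/(V_0-z_1)$ and $g=(V_0-z_2)/(V_0-z_3)$, uniformly in $z_i\in\mathbb C$.
Compare both sides with $[(1+|z_2|)/((1+|z_1|)(1+|z_3|))]^{1/4}$. By
Eq.~(\ref{eq:w}), H\"older's inequality with three equal exponents bounds the
left side from above, and restriction to $|V_0|\le1$ bounds the right side from
below. So the requirement holds.

\section{Results and discussion}

The main result says that $\xi$ cannot grow substantially over a short range of
doping unless $\chi$ becomes large. Subscripts 1 and 2 refer to two points
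$\theta_1,\theta_2$ in the same field, and $\delta=|\theta_1-\theta_2|$.

\begin{theorem}\label{thm}
For each $\varepsilon\in(0,1]$ there is a $C$ such that, for any two insulating
points with $\xi_2>C\xi_1^{1+\varepsilon}$,
\begin{equation}
(1+\chi_2)\,\xi_1^{1+3\varepsilon}\ge C^{-1}\delta^{-2}. \label{eq:main}
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
Let $E$ be a Lipschitz function of $N$. Suppose that
$\xi=\Delta^{-\nu+o(1)}$ with $\nu>0$ and $1+\chi=\Delta^{-\zeta+o(1)}$ as
$\Delta=|N_c-N|\to0$ from the insulating side. Then
\begin{equation}
\alpha=\nu+\zeta\ge2 .
\end{equation}
\end{corollary}

\begin{proof}
Take $\Delta_2=\Delta_1^{1+2\varepsilon}$. For small $\Delta_1$ the theorem
applies, with $\delta\le C\Delta_1$. It gives
$\zeta(1+2\varepsilon)+\nu(1+3\varepsilon)\ge2$. Let $\varepsilon\to0$.
\end{proof}

The theorem follows from three lemmas.

\begin{lemma}\label{lem1}
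At an insulating point, $\sigma(\eta)\le C\eta(1+\chi)$ for all $\eta>0$.
\end{lemma}

\begin{lemma}\label{lem2}
For each $p\ge1$ there is a $C_p$ such that, if $\theta_1$ is insulating and
$C_p\delta^2\le\eta\le1$, then
$\tau_2(L,\eta)\le C_p\,\xi_1^4(\xi_1/L)^{2p}$ for all integers $L\ge1$.
\end{lemma}

\begin{lemma}\label{lem3}
For each $\varepsilon\in(0,1]$ there is a $C_\varepsilon$ with the following
property. If an integer $L\ge C_\varepsilon$ satisfies
$L^3\tau(L,\eta)\le L^{-\varepsilon}$ for all $\eta\in(0,1]$, then
$\xi\le C_\varepsilon L$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $L=\lceil C'\xi_1^{1+\varepsilon}\rceil$ with $C'$ large, and $p$ such that
$2p\varepsilon/(1+\varepsilon)\ge9$. For $C_p\delta^2\le\eta\le1$,
Lemma~\ref{lem2} gives $L^3\tau_2\le C_pL^{-2}\le L^{-\varepsilon}$. If
$\xi_2>C_\varepsilon L$, the hypothesis of Lemma~\ref{lem3} fails at
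$\theta_2$, and it must fail at some $\eta<C_p\delta^2$. For this $\eta$,
Eq.~(\ref{eq:tau}) and Lemma~\ref{lem1} give
\[
L^{-\varepsilon}<L^3\tau_2(L,\eta)\le L\sigma_2(\eta)\le CL\delta^2(1+\chi_2).
\]
Since $(1+\varepsilon)^2\le1+3\varepsilon$, this is Eq.~(\ref{eq:main}).
\end{proof}

\paragraph{The susceptibility controls the conductivity.}
The link between $\chi$ and the spread of states at the Fermi level is familiar
\cite{Kaw84,FIC}. Lloyd's averaging formula \cite{Lloyd} turns it into an
inequality.

\begin{proof}[Proof of Lemma \ref{lem1}]
Let $g_t(a)=1/(a-it)$. The commutator identity above gives
\[
D(t):=\int g_t(a)^2g_t(b)^2\,dM=\sum_x(x\cdot x)\,\E\,G_t(0,x)G_t(x,0).
\]
Each product on the right is bounded and analytic in every $V_y$ in the lower
half-plane. Averaging over $Y_y$ therefore sets $Y_y=-i$, first in a finite box
and then in infinite volume by (i). This replaces $G_t$ by a resolvent of norm
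at most $(t+\gamma)^{-1}$. The commutator identity for that resolvent yields
$|D(t)|\le C(t+\gamma)^{-4}$.

For $a,b\ne0$ define
\[
q(a,b)=-\frac2\pi\int_0^\infty\frac{t^2}{t^2+\eta^2}\,
\mathrm{Re}\,[g_t(a)^2g_t(b)^2]\,dt .
\]
Put $\hat a=|a|+\eta$ and $\hat b=|b|+\eta$. Using
$(a-b)g_t(a)g_t(b)=g_t(b)-g_t(a)$ and residues,
\[
(a-b)^2q=\frac\eta{\hat a^2}+\frac\eta{\hat b^2}-
\begin{cases}
2\eta/(\hat a\hat b), & ab>0,\\
2\,(|a|/\hat a+|b|/\hat b)/|a-b|, & ab<0 .
\end{cases}
\]
For $ab>0$ this says $q=\eta/(\hat a\hat b)^2$, also on the diagonal by
continuity. For $ab<0$ we use $(a-b)^2\le2(\hat a^2+\hat b^2)$. In both cases
\begin{equation}
\frac{\eta}{8(a^2+\eta^2)(b^2+\eta^2)}\le q(a,b)+\frac{4\cdot1_{ab<0}}{|a-b|^3}.
\label{eq:kernel}
\end{equation}

We integrate Eq.~(\ref{eq:kernel}) against $M$, which gives no weight to
$ab=0$ by (ii). The integrals over $t$ and $M$ can be exchanged if
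$\int_0^\infty\sigma(t)(t^2+\eta^2)^{-1}dt<\infty$. This holds because
$\sigma(t)\le C/t^2$, while Eq.~(\ref{eq:xi}) bounds $\sigma(t)$ for $t\le1$.
Thus
\[
\frac{\sigma(\eta)}{8\eta}\le\frac2\pi\int_0^\infty|D(t)|\,dt+4\chi\le C+4\chi .
\qedhere
\]
\end{proof}

\paragraph{Sensitivity to doping.}
A classical particle that lives for a time $1/\eta$ samples about $1/\eta$
sites, so it cannot detect a change $\delta\ll\sqrt\eta$. The corresponding
inequality of O'Donnell and Servedio \cite{OS} has been used to bound
percolation exponents \cite{DM}. Tang and Wright \cite{TW} showed that quantum
algorithms which cannot invert their oracle obey the same square-root law. We
borrow this idea, with analyticity in $V_x$ in place of forward queries.

\begin{proof}[Proof of Lemma \ref{lem2}]
Let $\theta$ move linearly from $\theta_1$ to $\theta_2$ as $s$ runs from 1 to
2. Then $\partial_sw=h+\bar h$, where
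\[
h(v)=\frac1{2\pi i}\,\partial_s\int\frac{\rho_N(da)}{v+E-a-i\gamma}.
\]
The function $h$ is analytic in the closed lower half-plane, and
$|h|\le C\delta/(1+|v|^2)$ there. So $u_x=h(V_x)/w(V_x)$ satisfies
$|u_x|\le C\delta$ and
\begin{equation}
\E[u_x\,\varphi(V_x)]=0 \label{eq:orth}
\end{equation}
for every $\varphi$ that is bounded and analytic in the lower half-plane. Let
$\Pi_x$ be the orthogonal projection onto the closure of these functions in
$L^2(w)$, acting on the variable $V_x$. The $\Pi_x$ commute.

\emph{Step 1: orthogonality.} Let $F(V)$ take values in a Hilbert space, with
$\Pi_xF=F$ for all $x$ and with $\|F(V)\|$ constant for real $V$. Inner products
$\langle\cdot,\cdot\rangle$ below include the disorder average. Put
$a_x=\Pi_x(\bar u_xF)$ and $b_x=\bar u_xF-a_x$. For $y\ne x$, the projection
$\Pi_y$ fixes $\bar u_xF$, and hence fixes $a_x$ and $b_x$. So $b_y$ is
orthogonal to both. The same holds with $x$ and $y$ exchanged, and therefore
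\[
\langle a_x,a_y\rangle=\langle\bar u_xF,\bar u_yF\rangle
=\|F\|^2\,\E u_x\,\E\bar u_y=0 .
\]
If $F^x$ does not depend on $V_x$, Eq.~(\ref{eq:orth}) gives
$\Pi_x(\bar u_xF^x)=0$, so $\E\|a_x\|^2\le C\delta^2\,\E\|F-F^x\|^2$. For a
nonrandom orthogonal projection $Q$ we have
$\E[\bar u_x\|QF\|^2]=\langle QF,a_x\rangle$. Summing over any set $\mathcal X$
of sites, we get
\begin{equation}
\Big|\sum_{x\in\mathcal X}\E\big[(u_x+\bar u_x)\|QF\|^2\big]\Big|^2
\le C\delta^2\,\E\|QF\|^2\sum_{x\in\mathcal X}\E\|F-F^x\|^2 . \label{eq:os}
\end{equation}

\emph{Step 2: the effect of one site.} Take $F=S\one_A$ with $A$ finite, in the
Hilbert--Schmidt norm, so that $\|F\|^2=|A|$. The Schur complement formula reads
\[
G_\eta=G_{\mathbb Z^3\setminus\{x\},\eta}+\frac{\phi\,\tilde\phi^*}{V_x-\Sigma}.
\]
Here $\phi,\tilde\phi,\Sigma$ do not depend on $V_x$, and
$\phi(x)=\tilde\phi(x)=1$. The identity
$\mathrm{Im}\,G_\eta=\eta G_\eta^*G_\eta=\eta G_\eta G_\eta^*$ gives
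$\eta\|\phi\|^2=\eta\|\tilde\phi\|^2=\mathrm{Im}\,\Sigma>0$. In particular
$\Pi_xF=F$.

Let $F^x$ be $F$ at $V_x=-i$, and let $\E_x$ average over $V_x$. By
Eq.~(\ref{eq:w}),
\[
\E_x\|F-F^x\|^2=4\eta\,\mathrm{Im}\,\Sigma\,\|\one_A\tilde\phi\|^2
\int\frac{|v+i|^2w(v)\,dv}{|v-\Sigma|^2|\Sigma+i|^2}
\le C\eta\,\frac{\|\one_A\tilde\phi\|^2}{|\Sigma+i|^2}.
\]
The standard Lorentzian mean of $1/(v-\Sigma)$ is $-1/(\Sigma+i)$. So Jensen's
inequality and Eq.~(\ref{eq:w}) give $|\Sigma+i|^{-2}\le C\E_x|V_x-\Sigma|^{-2}$.
Hence
\begin{equation}
\E\|F-F^x\|^2\le\frac C\eta\sum_{y\in A}\E|P_\eta(x,y)|^2 . \label{eq:infl}
\end{equation}
The same bound holds for $F=\one_AS$, with $P_\eta(y,x)$ on the right.

\emph{Step 3: a closed inequality.} Let $A=\Lambda_r$, let $A'$ be a finite
subset of $\Lambda_{3r}^c$, and put $T=\|\one_{A'}S\one_A\|_{\rm HS}^2$. By (i),
$T$ is approximated exponentially well, uniformly in $V$, by its finite-volume
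versions. Therefore
\[
\partial_s\E T=\sum_x\E[(u_x+\bar u_x)T].
\]
For $x\notin\Lambda_{2r}$ apply Eq.~(\ref{eq:os}) with $F=S\one_A$ and
$QF=\one_{A'}F$. For $x\in\Lambda_{2r}$ apply it with $F=\one_{A'}S$ and
$QF=F\one_A$. In both cases only pairs with $|x-y|>r$ enter
Eq.~(\ref{eq:infl}), and one site of each pair lies in $\Lambda_{2r}$. Thus
\[
|\partial_s\E T|\le C\delta\eta^{-1/2}\,[\,r^3\tau_s(r)\,\E T\,]^{1/2},
\]
where we suppress the argument $\eta$. Integrate this inequality for
$\sqrt{\E T}$, and then let $A'$ increase to $\Lambda_{3r}^c$. In the limit,
$\E T/(4|\Lambda_r|)$ lies between $\tau_s(4r)$ and $\tau_s(2r)$. With
$\tau_*=\sup_s\tau_s$ we obtain
\[
\sqrt{\tau_*(4r)}\le\sqrt{\tau_1(2r)}+C\delta\eta^{-1/2}\sqrt{\tau_*(r)} .
\]

Let $\mathcal N=\sup_{r\ge1}r^p\sqrt{\tau_*(r)}$, which is finite by (i). For
$\eta\le1$ we have $|P_\eta(x,0)|^2\le|G_\eta(x,0)|^{1/4}$, so
Eq.~(\ref{eq:xi}) gives $\tau_1(r)\le C\xi_1^4e^{-r/2\xi_1}$. Since $\tau_*$ is
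decreasing and at most 1,
\[
\mathcal N\le3^p+7^p\big(C\xi_1^{p+2}+C\delta\eta^{-1/2}\mathcal N\big).
\]
For $\eta\ge C_p\delta^2$ the last term is at most $\mathcal N/2$. Then
$\mathcal N\le C\xi_1^{p+2}$, which proves the lemma.
\end{proof}

\paragraph{A criterion for localization.}
The quantity $L^3\tau(L,\eta)$ is a dimensionless conductance across the
distance $L$, so Lemma~\ref{lem3} is a form of Thouless's criterion \cite{Tho}.
Germinet and Klein \cite{GK} deduced localization from the slow growth of high
moments of the position. Here a second moment must suffice, and we achieve this
by lowering $\eta$ in a fixed number of steps.

\begin{proof}[Proof of Lemma \ref{lem3}]
Fix $k=\lceil880/\varepsilon\rceil$, $n=\lceil4000/\varepsilon\rceil$ and
$m=\lceil44/\varepsilon\rceil$. Put $\ell_j=(3n)^jL$ and $\ell=\ell_k$. For an
operator $O$ let
\[
\mathcal O(O;d,R)=\max_{0\le r\le R}\|\one_{\Lambda_{r+d}^c}\,O\,\one_{\Lambda_r}\| .
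\]

\emph{Step 1: lowering $\eta$.} Let $L^{-110}\le\eta\le L^{-1/2}$ and
$t=\eta^{1/k}$, so that $L^{-\varepsilon/8}\le t\le1/2$ for large $L$. Write
$P_j=P_{t^j}$ for $0\le j\le k$. By the hypothesis and Markov's inequality,
outside an event of probability $CL^{-\varepsilon/2}$,
\[
\sum_{y\in\Lambda_{3\ell}}\ \sum_{|x-y|>L}|P_j(x,y)|^2\le L^{-\varepsilon/2}
\quad\text{for all }j\le k .
\]
Assume this holds. Then $\mathcal O(P_j;L,3\ell)\le L^{-\varepsilon/4}$.

Define $R_k=\ell$ and $R_j=R_{j+1}+\ell_{j+1}$, so that $R_0\le3\ell$. Let
$e_j=\mathcal O(P_j;\ell_j,R_j)$. By (i), $e_0\le2e^{-cL}$. To pass from $j$ to
$j+1$, put $Z=1-(1-t)P_j$. The resolvent identity gives
\[
W:=Z^{-1}=1+\frac{1-t}{t}\,P_{j+1}.
\]
Hence $\|Z\|\le2$, $\|W\|\le1/t$ and
$\mathcal O(W;L,3\ell)\le\kappa:=L^{-\varepsilon/8}$.

Let $\psi=W\varphi$, where $\varphi$ is a unit vector supported in $\Lambda_a$
and $a\le R_{j+1}$. Put $\omega(r)=\|\one_{\Lambda_r^c}\psi\|$. For
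$a+\ell_j\le r\le R_j-2\ell_j$, let $f=\one_{\Lambda_r^c}$. Since $fZ\psi=0$,
\[
Zf\psi=(1-f)Zf\psi-fZ\one_{\Lambda_r\setminus\Lambda_{r-\ell_j}}\psi
-fZ\one_{\Lambda_{r-\ell_j}}\psi .
\]
The third term has norm at most $e_j/t$, and so has the part of the second term
outside $\Lambda_{r+\ell_j}$. What remains is supported in $\Lambda_{r+\ell_j}$
and has norm at most $4\omega(r-\ell_j)$. Applying $W$ gives
\[
\omega(r+2\ell_j)\le4\kappa\,\omega(r-\ell_j)+2e_j/t^2 .
\]
We iterate $n$ times from $\omega(a)\le1/t$, with $4\kappa\le1/2$. Off-diagonal
blocks of $P_{j+1}$ are $t/(1-t)\le2t$ times those of $W$, so
\[
e_{j+1}\le2(4\kappa)^n+8e_j/t .
\]
As $\kappa^n\le L^{-500}$, it follows that
$e_k\le8^k\eta^{-1}[e_0+2k(4\kappa)^n]\le CL^{-390}$.

\emph{Step 2: a local event.} Let $\Lambda(y)=y+\Lambda_{2\ell+1}$. For a given
$\eta$, call $y$ \emph{good} if
\begin{equation}
\|\one_{\partial\Lambda(y)}\,G_{\Lambda(y),\eta}\,\one_{y+\Lambda_\ell}\|\le L^{-100}.
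\label{eq:good}
\end{equation}
This event depends only on $V$ in $\Lambda(y)$. We claim that it fails with
probability at most $CL^{-\varepsilon/2}$, for every $\eta>0$. We may take
$y=0$.

For $\eta\ge L^{-1/2}$ the claim follows from (i). In the range of Step 1, the
resolvent identity between $H$ and $H_{\Lambda(0)}$ bounds the left side of
Eq.~(\ref{eq:good}) by $(1+6/\eta)e_k/\eta\le CL^{-170}$. For $\eta<L^{-110}$,
the resolvent differs from that at $L^{-110}$ by at most
$L^{-110}\|H_{\Lambda(0)}^{-1}\|^2$. By (ii) this is at most $L^{-102}$, except
with probability $C/L$. The claim follows.

\emph{Step 3: independence.} Let $R=10(m+1)\ell$. Cover each surface
$\partial\Lambda_{10j\ell}$, $1\le j\le m$, by at most $C$ cubes
$y+\Lambda_\ell$ centered on it. Call the surface good if all these centers are
good. The $m$ surfaces involve disjoint sets of sites, so all of them are bad
with probability at most $CL^{-m\varepsilon/2}\le CL^{-22}$.

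Suppose that surface $j$ is good, and let $\Omega=\Lambda_{10j\ell-1}$. Apply the
resolvent identity first across the boundary of $\Omega$, and then across the
boundaries of the cubes $\Lambda(y)$. For $v\in\partial\Lambda_R$ this gives
\[
|G_{\Lambda_R,\eta}(v,0)|\le CL^{-100}\,\|G_{\Lambda_R,\eta}\|\,\|G_{\Omega,\eta}\| .
\]
By (ii), all $m+1$ norms that can occur here are at most $L^{25}$, except with
probability $CL^{-22}$. So $|G_{\Lambda_R,\eta}(v,0)|\le CL^{-50}$ outside an
event of probability $CL^{-22}$. The Cauchy--Schwarz inequality and (iii) then
give $\E|G_{\Lambda_R,\eta}(v,0)|^{1/4}\le CL^{-11}$.

For large $L$, the factor multiplying $\max\Gamma$ in Eq.~(\ref{eq:asfh}) is
therefore at most $1/2$. Iteration yields $\Gamma(x)\le C\,2^{-|x|/(R+2)}$ for
all $\eta>0$, and so $\xi\le C_\varepsilon L$.
\end{proof}

\paragraph{Wegner's relation.}
Lemma~\ref{lem3} also constrains the critical conductivity. We write $x_T,y_T$
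for the finite-temperature exponents called $x,y$ in Ref.~\cite{Wat02}, with
$\eta$ in the role of the temperature.

\begin{corollary}\label{cor2}
Let $\xi=\infty$ at $\theta$. Suppose that $\sigma(\eta)\le\eta^{x_T+o(1)}$ as
$\eta\to0$. Suppose also that, for some $z>0$,
$\sum_x|x|^p\,\E|P_\eta(x,0)|^2\le C_p\eta^{-p/z}$ for all $p>0$ and
$\eta\le1$. Then $x_Tz\le1$.
\end{corollary}

\begin{proof}
Otherwise choose $z'\in(0,z)$ with $x_Tz'>1$. For $\eta\ge L^{-z'}$ and large
$p$, we have $L^3\tau\le C_pL^{3-p(1-z'/z)}\le L^{-1}$. For $\eta<L^{-z'}$,
Eq.~(\ref{eq:tau}) gives $L^3\tau\le L^{1-x_Tz'+o(1)}$. Lemma~\ref{lem3} then
gives $\xi<\infty$, a contradiction.
\end{proof}

If the conductivity and the length $\eta^{-1/z}$ both cross over at
$\Delta\sim\eta^{y_T}$, then $\mu=x_T/y_T$ and $\nu=1/(zy_T)$. Under this
scaling hypothesis, Corollary~\ref{cor2} states that $\mu\le\nu$, which is one
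half of Wegner's relation.

\paragraph{Comparison with experiment.}
The value $\alpha\approx2.9$ of Ref.~\cite{Wat02} obeys Corollary~\ref{cor1}.
So does the zero-field value $3.5\pm0.8$ found within 1\% of $N_c$
\cite{Wat00}. Farther from $N_c$, Ref.~\cite{Wat00} found $\nu=0.33$,
$\zeta=0.62$ and $\alpha=0.95\pm0.08$. These cannot be asymptotic exponents in
any model of Sec.~2.

The new inequality restricts pairs that the bound of Ref.~\cite{CCFS} allows.
For example, $\nu=1$ requires $\zeta\ge1$, and $\chi$ must diverge whenever
$\nu<2$. Conversely, inserting $\zeta=2\nu$ returns $\nu\ge2/3$, while any
weaker divergence of $\chi$ forces a larger $\nu$.

Theorem~\ref{thm} compares points in the same field, so its extension to the
field-induced MIT is conditional. Suppose that $N_c(B)$ has a finite nonzero
slope, and that the power laws hold uniformly near that point of the phase
boundary. Then $N_c(B)-N\propto B-B_c$, and the field-tuned exponent is
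$\alpha'=\alpha\ge2$.

Three limits should be kept in mind. First, the proof needs independent
carriers and $\gamma>0$. In this model $\alpha$ denotes the exponent of
$\xi\chi$, since there is no Coulomb gap. Second, we do not prove that a
transition occurs. Delocalization has been announced for uniform disorder at
$B=0$ \cite{OAI}, and Theorem~\ref{thm} holds in either case. Third, the bound
is probably not attained. Simulations in a field give $\nu\approx1.44$
\cite{SO}, which with $\zeta=2\nu$ would mean $\alpha\approx4.3$.

\section{Conclusion}

For independent carriers in a doped lattice with a Lorentzian disorder
component, $\nu+\zeta\ge2$ holds at the doping-induced MIT in every uniform
magnetic field. The combination of exponents measured in hopping conduction is
thus bounded without assuming $\zeta=2\nu$. Whether the bound survives the
Coulomb interaction remains open.

\begin{thebibliography}{99}
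\bibitem{SE} B. I. Shklovskii and A. L. Efros, \emph{Electronic Properties of
Doped Semiconductors} (Springer, Berlin, 1984).
\bibitem{Wat02} M. Watanabe, K. M. Itoh, M. Morishita, Y. Ootuka, and
E. E. Haller, arXiv:cond-mat/0206256.
\bibitem{Weg76} F. J. Wegner, Z. Phys. B \textbf{25}, 327 (1976).
\bibitem{Ito04} K. M. Itoh \emph{et al.}, J. Phys. Soc. Jpn. \textbf{73}, 173
(2004).
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev.
Lett. \textbf{57}, 2999 (1986).
\bibitem{Kaw84} A. Kawabata, J. Phys. Soc. Jpn. \textbf{53}, 318 (1984).
\bibitem{FIC} M. V. Feigel'man, D. A. Ivanov, and E. Cuevas, arXiv:1711.05972.
\bibitem{Sus} I. M. Suslov, arXiv:cond-mat/0111407.
\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators} (AMS,
Providence, 2015).
\bibitem{ASFH} M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark,
Commun. Math. Phys. \textbf{224}, 219 (2001); arXiv:math-ph/9910022.
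\bibitem{Lloyd} P. Lloyd, J. Phys. C \textbf{2}, 1717 (1969).
\bibitem{OS} R. O'Donnell and R. A. Servedio, SIAM J. Comput. \textbf{37}, 827
(2007).
\bibitem{DM} V. Dewan and S. Muirhead, arXiv:2102.12123.
\bibitem{TW} E. Tang and J. Wright, arXiv:2507.23787.
\bibitem{Tho} D. J. Thouless, Phys. Rep. \textbf{13}, 93 (1974).
\bibitem{GK} F. Germinet and A. Klein, Duke Math. J. \textbf{124}, 309 (2004).
\bibitem{Wat00} M. Watanabe, K. M. Itoh, Y. Ootuka, and E. E. Haller, Phys. Rev.
B \textbf{62}, R2255 (2000).
\bibitem{OAI} OpenAI, \emph{Absolutely continuous spectrum for weak-disorder
Anderson models in dimensions at least three}, preprint (2026),
github.com/openai/math.
\bibitem{SO} K. Slevin and T. Ohtsuki, arXiv:1608.00317.
\end{thebibliography}
\end{document}
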